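\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Oblivious versus Adaptive Feature Allocations for Information
Aggregation along a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In networked information aggregation, each of $D$ agents on a path sees one
of $d$ features together with its predecessor's prediction, and passes on a
least squares fit. If the features are allocated with knowledge of the
distribution, the optimal worst-case excess error has order $1/D$. If they
must be allocated in advance, it was only known to lie between $1/D$ and
$d^2/D$, and closing this gap was posed as an open problem. We show that the
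correct order is $d/D$. This holds up to absolute constants once $D$ exceeds
a fixed power of $d$. It holds up to a power of $\log d$ for all $D\geq d^2$,
which is the whole range in which the earlier upper bound is informative. The
proof compares the discretely sampled quadratic variation of the predictions
with their full quadratic variation. It also gives a vanishing error at depths
just above $d^{3/2}$, although we do not determine the optimal rate for
$d<D<d^2$.

KEY WORDS: information aggregation, least squares, quadratic variation,
derandomization
\end{abstract}

\section{Introduction}

A learner with access to only part of the data can still benefit from the
conclusions of learners who have seen other parts. Kearns, Roth and
Ryu~\cite{KRR} proposed a model of this situation in which agents on a
directed acyclic graph fit linear predictors from a few features and from the
predictions of their parents. They bounded the excess error at depth $D$ by
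$O(M/\sqrt D)$ when every $M$ consecutive agents on a path see all the
features. The sharp rate under this assumption is $M^2/D$ (see Bateni,
Hadizadeh, Hajiaghayi, JafariRaviz and Taherijam~\cite{Rates}, and also
Pal~\cite{Pal} for lower bounds). In~\cite{Networks}, Bateni et al.\ asked how
well the network can be designed when each agent sees one of $d$ features.
With two or more parents per agent, they achieved exact aggregation and found
the optimal order of the depth and size. With one parent, they showed that a
designer who knows the distribution attains an error of order $1/D$. For an
\emph{oblivious} designer, who must commit before the distribution is chosen,
they obtained the bounds $\Omega(1/D)$ and $O(d^2/D)$ and left the gap open.
The aim of this paper is to close it.

We work in the model of~\cite{Networks} without further assumptions. If the
distribution is fixed first and the features are then allocated at random, a
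short argument gives an expected error of at most $d/D$. The difficulty lies
in the order of the quantifiers. Here the adversary sees the whole allocation
before choosing the correlations between the features, and can use them to
make successive agents push the prediction around without improving it. The
same effect separates cyclic from randomized orderings in coordinate descent
and in Kaczmarz's method (see Sun and Ye~\cite{SunYe}, and Strohmer and
Vershynin~\cite{SV}).

Theorems~\ref{T:lower} and~\ref{T:exact} identify the dependence on the number
of features. Every allocation has worst-case error at least a constant times
$\min\{1,d/D\}$, and some allocation attains $O(d/D)$ whenever $D\geq d^{33}$.
Not knowing the distribution therefore costs a factor of exactly order $d$.

Theorem~\ref{T:main}, which is the main part of the work, treats moderate
depths. It shows that almost every allocation has error at most
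\[
C(\log D)^{16}\Big(\frac dD+\frac{d^3}{D^2}\Big)
\]
for all distributions at once. This matches the lower bound up to the
logarithmic factor for every $D\geq d^2$. It also gives a small error well
below depth $d^2$, where the cyclic allocation can still have constant
error~\cite{Rates}. We do not know the optimal rate for $d<D<d^2$, nor whether
a logarithmic factor is needed for $d^2\leq D<d^{33}$.

The proof rests on the following observation. The total improvement along the
path is the sum of the squared one-step increments of a rescaled prediction.
As long as the error is large, this prediction must move a definite distance
during every stretch in which all features are seen. We show that, for a
random allocation, the squared increments over typical stretches cannot greatly
exceed the one-step ones, because otherwise the allocation would have a short
description. Several ingredients come from earlier work. The rescaling is the
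one used in~\cite{Networks} to build two-parent networks, and our lower bound
uses a variant of the three-feature example given there. Bounding long
increments of a product of projections by its one-step increments goes back to
Sakai~\cite{Sakai}. We also use the dyadic decomposition of Rademacher and
Menshov, and the encoding of inner products by random projections (see Johnson
and Lindenstrauss~\cite{JL}, and Alon and Klartag~\cite{AK}).

Section~\ref{S:frame} sets up the model and the rescaling.
Section~\ref{S:bounds} proves the three theorems, and Section~\ref{S:ex}
contains examples.

\section{Framework}\label{S:frame}

Fix integers $d\geq3$ and $D\geq1$. An \emph{instance} consists of features
$x_1,\dots,x_d$ and a label, all square integrable. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of
$L^2$. Let $Y$ be the best linear predictor of the label from all the
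features. Replacing the label by $Y$ changes none of the predictions below, so
everything takes place in the finite-dimensional span of the features.
Conversely, any finite family of vectors can be realized by Gaussian random
variables. As in~\cite{Networks}, an instance is \emph{normalized} if
\[
\|x_i\|\leq1\quad\text{for all }i,\qquad
Y=\sum_{i=1}^dw_ix_i\quad\text{for some $w$ with}\quad\sum_{i=1}^d|w_i|\leq1 .
\]

\subsection{Allocations and excess error}

An \emph{allocation} is a word $a=(a_1,\dots,a_D)$ in the letters $1,\dots,d$.
Set $f_0=0$, and let the prediction $f_t$ of agent $t$ be the orthogonal
projection of $Y$ onto $\operatorname{span}\{f_{t-1},x_{a_t}\}$. Its
\emph{excess error} is
\[
e_t=\|Y-f_t\|^2=\|Y\|^2-\|f_t\|^2,
\]
which is nonincreasing in $t$. We study
\[
R(d,D)=\min_a\ \sup\{e_D:\text{normalized instances}\}\leq1 .
\]
This is the quantity $\overline R_1(d,D)$ of~\cite{Networks}. Indeed, with one
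parent per agent the ancestors of the output form a path, and lengthening a
path never increases the error.

\textbf{Notation.} Suppose $Y\neq0$, and write $x_i=\alpha_iY+v_i$ with
$v_i\perp Y$. Whenever $f_t\neq0$ we define
\[
p_t=\frac{\|Y\|^2}{\|f_t\|^2}f_t-Y,\qquad E_t=\|p_t\|^2,\qquad
u_t(i)=v_i-\alpha_ip_t,
\]
\[
G_t(i)=\langle p_t,u_t(i)\rangle=\langle p_t,v_i\rangle-\alpha_iE_t,
\]
and $s_t=\|p_t-p_{t-1}\|$ if also $f_{t-1}\neq 0$. The letters $c$ and $C$
denote positive absolute constants that may change from line to line.

\subsection{Mathematical preliminaries}

In terms of $p_t$, each agent performs a line search for the origin.

\begin{lemma}\label{L:geom}
If $f_t\neq0$, then $p_t\perp Y$ and
$e_t=\|Y\|^2E_t/(\|Y\|^2+E_t)\leq E_t$. If $f_{t-1}\neq0$, the following hold.
\begin{itemize}
\item[(i)] $p_t$ is the point of least norm in
$p_{t-1}+\mathbb R\,u_{t-1}(a_t)$.
\item[(ii)] $E_{t-1}-E_t=s_t^2$ and $G_t(a_t)=0$.
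\item[(iii)] $G_t(i)-G_{t-1}(i)=\langle p_t-p_{t-1},u_{t-1}(i)\rangle$ for
every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\langle f_t,Y\rangle=\|f_t\|^2$, we have $p_t\perp Y$ and
$\|Y\|^2+E_t=\|Y\|^4/\|f_t\|^2$. This gives the formula for $e_t$.

Let $V=\operatorname{span}\{f_{t-1},x_{a_t}\}
=\operatorname{span}\{Y+p_{t-1},u_{t-1}(a_t)\}$. The set
\[
\{y\in V:\langle y,Y\rangle=\|Y\|^2\}
\]
equals $Y+p_{t-1}+\mathbb R\,u_{t-1}(a_t)$. On $V$ we have
$\langle y,Y\rangle=\langle y,f_t\rangle$, so the point of least norm in this
set is the multiple $Y+p_t$ of $f_t$. This proves~(i).

It follows that $p_t$ is orthogonal to $u_{t-1}(a_t)$. Both $p_t-p_{t-1}$ and
$u_t(a_t)$ are multiples of that vector, which gives~(ii). Finally,
$\langle p_t-p_{t-1},p_{t-1}\rangle=-s_t^2$, so both sides of~(iii) equal
$\langle p_t-p_{t-1},v_i\rangle+\alpha_is_t^2$.
\end{proof}

The next lemma collects what we need from the normalization. Part~(iii) is a
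form of the upper bound in~\cite{Rates}.

\begin{lemma}\label{L:norm}
Consider a normalized instance with $e_D>0$, and a time $t_*$ by which every
letter has occurred. Then $f_{t_*}\neq0$, and $E_*:=E_{t_*}$ lies in $(0,1]$.
Moreover, for $t\geq t_*$:
\begin{itemize}
\item[(i)] $\alpha_i^2E_t\leq\alpha_i^2E_*\leq\|v_i\|^2\leq1$ for every $i$;
\item[(ii)] $\max_i|G_t(i)|\geq E_t$;
\item[(iii)] if every letter occurs among $a_{t+1},\dots,a_{t+L}$, then
$1/E_{t+L}\geq1/E_t+1/(4L)$.
\end{itemize}
\end{lemma}

\begin{proof}
The prediction $f_{t_*}$ is at least as good as the fit from any single
feature, so
\begin{equation}\label{eq:single}
\|f_{t_*}\|^2\|x_i\|^2\geq\langle Y,x_i\rangle^2\qquad\text{for all }i.
\end{equation}
Since $\|Y\|^2=\sum_iw_i\langle Y,x_i\rangle$, some $i$ has
$|\langle Y,x_i\rangle|\geq\|Y\|^2$. Hence $\|f_{t_*}\|^2\geq\|Y\|^4>0$ and
$E_*\leq1$. Substituting $\|f_{t_*}\|^2=\|Y\|^4/(\|Y\|^2+E_*)$ and
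$\|x_i\|^2=\alpha_i^2\|Y\|^2+\|v_i\|^2$ in~\eqref{eq:single} gives~(i).

We have $\sum_iw_i\alpha_i=1$ and $\sum_iw_iv_i=0$. Therefore
$\sum_iw_iG_t(i)=-E_t$, and~(ii) follows.

For~(iii), choose $i$ with $|G_t(i)|\geq E_t$ and $\tau\in(t,t+L]$ with
$a_\tau=i$. Put $Q=E_t-E_{t+L}\leq E_t$. Since $G_\tau(i)=0$, part~(i) and the
Cauchy--Schwarz inequality give
\[
E_t\leq\|p_t-p_\tau\|+|\alpha_i|Q\leq\sqrt{LQ}+\sqrt Q\leq2\sqrt{LQ}.
\]
Thus $1/E_{t+L}-1/E_t\geq Q/E_t^2\geq1/(4L)$.
\end{proof}

By part~(i), a feature with $v_i=0$ is the zero vector. In the setting of
Lemma~\ref{L:norm} we write
\[
\delta_t=1-E_t/E_*
\]
for the relative progress made since time $t_*$. A lower bound on $\delta_t$
keeps the search directions $u_t(i)$ away from zero.

\section{Bounds on the excess error}\label{S:bounds}

\subsection{The dependence on the number of features}

Every allocation visits some features rarely, and the adversary can confine the
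problem to those features.

\begin{theorem}\label{T:lower}
For all $d\geq3$ and $D\geq1$,
\[
R(d,D)\geq\frac1{6144}\min\Big\{1,\frac dD\Big\}.
\]
\end{theorem}

\begin{proof}
Fix an allocation, and relabel so that $1,2,3$ are its least frequent letters.
Together they occur at most $n=\max\{1,\lfloor3D/d\rfloor\}$ times. Let
$\theta^2=1/(32n)$. Take a unit vector $Y$ orthogonal to a plane
$\mathbb R^2$, put $q=(1,0)$, and define
\[
x_1=Y+q,\qquad x_2=(1,\theta),\qquad x_3=(1,-\theta),\qquad
x_i=0\quad(i>3).
\]
Agents who see a zero feature leave the prediction unchanged. The prediction is
zero until the letter $1$ occurs, and then $p_t=q$ until one of the letters
$2,3$ occurs. At that time $p_t$ becomes the foot of the perpendicular from the
origin to a line through $q$ of slope $\pm\theta$. So
$E_t=\theta^2/(1+\theta^2)$.

From then on $\|p_t\|\leq\theta$. The line through $p_t$ and $q$ therefore has
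slope at most $\theta/(1-\theta)\leq2\theta$ in absolute value. Hence every
line searched has slope in $[-2\theta,2\theta]$, and the normals of any two of
them make an angle of at most $4\theta$. Each of the at most $n$ remaining
steps thus multiplies $E_t$ by at least $1-16\theta^2=1-1/(2n)$. In all cases,
either $f_D=0$ or $1\geq E_D\geq\theta^2/4$. By Lemma~\ref{L:geom},
$e_D\geq1/(256n)$.

Finally, $Y=x_1-(x_2+x_3)/2$. Dividing the features by $\sqrt2$ and $Y$ by
$2\sqrt2$ produces a normalized instance with error at least $1/(2048n)$.
\end{proof}

For long paths the lower bound has the right order.

\begin{theorem}\label{T:exact}
There is an absolute constant $C$ such that $R(d,D)\leq Cd/D$ whenever
$D\geq d^{33}$.
\end{theorem}

We have made no effort to lower the exponent. The proof uses the following
lemma about a linearized recursion. For a matrix $\Gamma$, we denote its $i$th
column by $\Gamma_i$.

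\begin{lemma}\label{L:block}
Let $d$ be sufficiently large, $T=d^4$ and $\eta=1/(36T^2)$. There is a word
$b$ of length $T$ with the following property. Let $\Gamma$ be a positive
semidefinite $d\times d$ matrix with unit diagonal. Let
$g_0,\dots,g_T\in\mathbb R^d$, put $\sigma_t=g_{t-1}(b_t)$, and assume
\[
\|g_t-g_{t-1}+\sigma_t\Gamma_{b_t}\|_\infty\leq\eta,\qquad
\|g_{t-1}\|_\infty\geq1\qquad(1\leq t\leq T).
\]
Then $\sum_{t=1}^T\sigma_t^2\geq T/(8d)$.
\end{lemma}

\begin{proof}
Cover the set of pairs $(\Gamma,g_0)$ with $\|g_0\|_\infty\leq2T$ by cubes of
side $\eta$, and choose one pair $(\tilde\Gamma,\tilde g_0)$ of the set from
each cube that meets it. This gives $\exp(O(d^2\log d))$ pairs. For each of
them define the exact recursion
\[
\tilde\sigma_t=\tilde g_{t-1}(b_t),\qquad
\tilde g_t=\tilde g_{t-1}-\tilde\sigma_t\tilde\Gamma_{b_t}.
\]
Call $t$ a \emph{hit} if $b_t$ is the first index maximizing
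$|\tilde g_{t-1}(i)|$. If the letters of $b$ are independent and uniform, the
number of hits is binomial with parameters $T$ and $1/d$. It is less than
$T/(2d)$ with probability at most $\exp(-d^3/8)$. For large $d$ we can
therefore fix a word $b$ that contains every letter and has at least $T/(2d)$
hits for every chosen pair.

Now let $\Gamma$ and $(g_t)$ be as in the statement. We may assume
$\sum_t\sigma_t^2\leq T$, so that $\|\sigma\|_1\leq T$. We have
\begin{equation}\label{eq:sum}
g_t=g_0-\sum_{\tau\leq t}\sigma_\tau\Gamma_{b_\tau}+r_t,\qquad
\|r_t\|_\infty\leq T\eta .
\end{equation}
Since $|g_t(b_t)|\leq\eta$ and every letter occurs, it follows that
$\|g_0\|_\infty\leq2T$. Choose $(\tilde\Gamma,\tilde g_0)$ within $\eta$ of
$(\Gamma,g_0)$ in every entry.

Let $N$ be the strictly lower triangular $T\times T$ matrix with entries
$\Gamma_{b_tb_\tau}$ for $\tau<t$, and define $\tilde N$ in the same way.
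Coordinate $b_t$ of~\eqref{eq:sum} at time $t-1$ reads
$((I+N)\sigma)_t=g_0(b_t)+r_{t-1}(b_t)$. Likewise
$((I+\tilde N)\tilde\sigma)_t=\tilde g_0(b_t)$. Subtracting, we find that every
coordinate of $(I+\tilde N)(\sigma-\tilde\sigma)$ is at most $3T\eta$ in
absolute value.

The matrix $I+\tilde N+\tilde N^\top=(\tilde\Gamma_{b_tb_\tau})_{t,\tau}$ is
positive semidefinite. So the symmetric part of $I+\tilde N$ is at least $I/2$,
and $\|(I+\tilde N)^{-1}\|\leq2$. Consequently
$\|\sigma-\tilde\sigma\|_1\leq6T^2\eta$, and~\eqref{eq:sum} gives
\[
\|g_t-\tilde g_t\|_\infty\leq9T^2\eta=\tfrac14 .
\]
At every hit we then have $|\tilde\sigma_t|\geq3/4$ and $|\sigma_t|\geq1/2$,
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Repeating the word $1,\dots,d$ gives $R(d,D)\leq Cd^2/D$ by
Lemma~\ref{L:norm}(iii). We may therefore assume that $d$ is large. Use
$n=\lfloor D/(2d)\rfloor$ repetitions of $1,\dots,d$, then
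$\lfloor D/(2T)\rfloor$ copies of the word $b$, then arbitrary letters.
Consider a normalized instance with $e_D>d/D$, and take $t_*=d$. For
$t\geq nd$, Lemma~\ref{L:norm}(iii) gives
\[
\frac1{E_t}-\frac1{E_*}\geq\frac{n-1}{4d}\geq\frac D{16d^2}.
\]
Since $E_t>d/D$, we obtain $E_t\leq16d^2/D$ and $\delta_t\geq1/(16d)$. For
large $d$ it follows that
\begin{equation}\label{eq:small}
\frac{\sqrt{E_t}}{\delta_t}\leq\frac{64d^2}{\sqrt D}
\leq\frac1{1080\,T^{7/2}} .
\end{equation}

Consider one copy of $b$, and count time from its beginning. Write $E=E_0$,
$\delta=\delta_0$ and $Q=E_0-E_T$. We claim that
\begin{equation}\label{eq:claim}
Q\geq\frac{TE^2}{200d}.
\end{equation}
We may assume $Q\leq TE^2$. Then $E_t\geq E/2$ and
$\|p_t-p_0\|\leq\sqrt{TQ}\leq TE$ for $0\leq t\leq T$. For each nonzero feature
put
\[
\nu_i=\|u_0(i)\|,\qquad y_t(i)=\frac{u_t(i)}{\nu_i},\qquad
g_t(i)=\frac{4G_t(i)}{E\nu_i},\qquad
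\Gamma_{ij}=\langle y_0(i),y_0(j)\rangle .
\]
For a zero feature put $g_t(i)=0$, and take row and column $i$ of $\Gamma$ from
the identity matrix. Such features satisfy the recursion of
Lemma~\ref{L:block} exactly, so we may ignore them.

By Lemma~\ref{L:norm}(i),
\[
2\geq\nu_i\geq\|v_i\|(1-\sqrt{1-\delta})\geq\delta\|v_i\|/2 .
\]
Hence $\|g_t\|_\infty\geq1$ by Lemma~\ref{L:norm}(ii), and
\[
\|y_t(i)-y_0(i)\|\leq\frac{|\alpha_i|\,TE}{\nu_i}
\leq\kappa:=\frac{2T\sqrt E}{\delta}\leq\frac1{10}.
\]
With $j=b_t$ and $\sigma_t=g_{t-1}(j)$, Lemma~\ref{L:geom} gives
\[
g_t(i)-g_{t-1}(i)=-\sigma_t\,
\frac{\langle y_{t-1}(j),y_{t-1}(i)\rangle}{\|y_{t-1}(j)\|^2},\qquad
|\sigma_t|=\frac{4s_t\|y_{t-1}(j)\|}{E}\leq\frac{5s_t}E\leq5\sqrt T .
\]
The quotient in the first equation is within $3\kappa$ of $\Gamma_{ij}$. The
recursion of Lemma~\ref{L:block} therefore holds with error at most
$15\kappa\sqrt T$, which is at most $\eta$ by~\eqref{eq:small}. We conclude
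that $T/(8d)\leq\sum_t\sigma_t^2\leq25Q/E^2$, and~\eqref{eq:claim} follows.

Each copy of $b$ thus increases $1/E_t$ by at least $T/(200d)$. There are at
least $D/(4T)$ copies, so $e_D\leq E_D\leq800d/D$.
\end{proof}

\subsection{Paths of moderate depth}

The preceding argument enumerates all correlation matrices and treats the
search directions as nearly constant. Both steps need a long path. The next
result does without them.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ with the following property. Let $D\geq d$,
and let $a_1,\dots,a_D$ be independent and uniform. With probability at least
$1-1/D$, the allocation $a$ satisfies
\[
e_D\leq C(\log D)^{16}\Big(\frac dD+\frac{d^3}{D^2}\Big)
\]
simultaneously for all normalized instances.
\end{theorem}

Using Theorem~\ref{T:exact} when $D\geq d^{33}$, we may replace $\log D$ by
$\log d$ in the resulting bound on $R(d,D)$. Together with
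Theorem~\ref{T:lower}, this gives
\begin{equation}\label{eq:final}
c\,\frac dD\leq R(d,D)\leq C(\log d)^{16}\,\frac dD
\qquad\text{for all }D\geq d^2 .
\end{equation}

\emph{For the rest of this section, $\ell=\lceil\log_2D\rceil$, and $L$ is the
power of two in $[10d\ell,20d\ell)$. We assume that $D$ is sufficiently large
and $D\geq d\ell^6$, since otherwise the theorem follows from $e_D\leq1$. The
variable $m$ ranges over the powers of two $1,2,4,\dots,L$, of which there are
at most $\ell$.}

Divide time into blocks $I_k=\{(k-1)L+1,\dots,kL\}$, and put
\[
J_k=I_k\cup I_{k+1},\qquad
\hat J_k=I_{k-1}\cup I_k\cup I_{k+1}\cup I_{k+2}.
\]
A nonempty set $\mathcal K$ of indices $k\geq2$ is \emph{admissible} if the
sets $\hat J_k$, $k\in\mathcal K$, are disjoint and $(k+3)L\leq D$ for each of
them. For a path $(z_t)$ in a Euclidean space and an interval of times $J$,
define
\[
U(J)=\sum_m\frac1m\sum_{t\in J}\|z_{t+m}-z_t\|^2 .
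\]
The $m$th term is the quadratic variation of $z$ sampled every $m$ steps,
averaged over the position of the sampling grid.

For $\omega\in\{0,\dots,L-1\}$, an \emph{$\omega$-interval} is an interval
$B=[t,t+m]$ with $t\equiv\omega\pmod m$. Its increment is
$\Delta_B=z_{t+m}-z_t$. Averaging over $\omega$ shows that some $\omega$
satisfies
\begin{equation}\label{eq:shift}
\sum_{\omega\text{-intervals }B\text{ starting in }J}\|\Delta_B\|^2\leq U(J).
\end{equation}
An interval with integer endpoints and length at most $L$ is the union of its
maximal $\omega$-intervals, and there are at most $2\ell$ of these. Hence
\begin{equation}\label{eq:chain}
\|z_t-z_{t'}\|^2\leq2\ell\,U(J)\qquad(t,t'\in J,\ |t-t'|\leq L).
\end{equation}

Two lemmas are needed. The first is the only place where randomness enters. It
concerns an arbitrary path that is orthogonal at each time to the vector being
visited, and shows that the path is then nearly orthogonal to the vectors
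visited at nearby times.

\begin{lemma}\label{L:sample}
With probability at least $1-1/D$, every $L$ consecutive positions of $a$
contain all letters, and the following holds. Let $\xi_1,\dots,\xi_d$ be
vectors of norm at most $1$, and let $(z_t)$ be a path in the same Euclidean
space. Let $\mathcal K$ be an admissible set of $K$ indices, and let $U>0$.
Assume that for every $k\in\mathcal K$,
\[
U(\hat J_k)\leq U,\qquad
\langle z_t,\xi_{a_t}\rangle=0\quad(t\in\hat J_k).
\]
Then, for every $m$,
\[
\sum_{k\in\mathcal K}\frac1m\sum_{\substack{t,\tau\in J_k\\|t-\tau|\leq m}}
\langle z_t,\xi_{a_\tau}\rangle^2\leq C\ell^5(K+d)\,U .
\]
\end{lemma}

\begin{proof}
The covering property fails with probability at most
$Dd\,e^{-L/d}\leq D^{-8}$. The terms with $\tau=t$ vanish. We treat the terms
with $\tau>t$ and indicate at the end the changes for $\tau<t$.

\emph{Step 1: a family of predictors.} A \emph{code} consists of the following
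data.
\begin{itemize}
\item A power of two $\gamma\in[1/D,2\ell]$, an admissible set $\mathcal K$,
and a shift $\omega_k$ for each $k\in\mathcal K$.
\item For each letter $i$, a list $\zeta_{i,1},\dots,\zeta_{i,n}$, where
$n\geq1$.
\item For each $k\in\mathcal K$ and each $\omega_k$-interval $B$ starting in
$\hat J_k$, a list $\beta_{B,1},\dots,\beta_{B,n_B}$, where $0\leq n_B\leq n$.
\end{itemize}
All entries of the lists are multiples of $D^{-5}$ in $[-D,D]$. The
\emph{size} of the code is $N=|\mathcal K|+dn+\sum_Bn_B$. Only the nonempty
lists need to be recorded, so a code of size $N$ can be written with
$O(\ell N)$ bits. There are therefore at most $\exp(C_1\ell N)$ such codes,
for an absolute constant $C_1\geq1$.

Given a code, put
\[
A_B(i)=\frac1{n_B}\sum_{j=1}^{n_B}\beta_{B,j}\zeta_{i,j},
\]
with $A_B(i)=0$ if $n_B=0$. For $k\in\mathcal K$, $t\in J_k$ and a letter $i$,
let $\lambda$ be the last time in $(t-L,t]$ with $a_\lambda=i$. Define
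$\hat h_t(i)$ as the sum of $A_B(i)$ over the maximal $\omega_k$-intervals in
$[\lambda,t]$, and as zero if there is no such $\lambda$. Finally set
\[
F_t=\{i:|\hat h_t(i)|\geq3\gamma\}.
\]
For a fixed code, the set $F_t$ depends only on $a_1,\dots,a_t$.

\emph{Step 2: a property of the allocation.} For a fixed code and a fixed $m$,
define
\[
X=\sum_{k\in\mathcal K}\frac1m
\sum_{\substack{t,\tau\in J_k\\0<\tau-t\leq m}}
\mathbf 1_{\{a_\tau\in F_t\}},
\]
\[
X'=\sum_{k\in\mathcal K}\sum_{t\in J_k}\mathbf 1_{\{a_{t+1}\in F_t\}},\qquad
S=\sum_{k\in\mathcal K}\sum_{t\in J_k}\frac{|F_t|}d .
\]
Grouped by $\tau$, the variable $X$ is a sum of adapted $[0,1]$-valued terms
whose conditional means add up to at most $S$. The conditional means of the
terms of $X'$ add up to exactly $S$. A $[0,1]$-valued variable $W$ with mean
$\mu$ satisfies $\mathbb E\,e^{W}\leq e^{2\mu}$ and
$\mathbb E\,e^{-W}\leq e^{-\mu/2}$. Applying this conditionally at each step
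gives
\[
\mathbb E\,e^{X-2S}\leq1,\qquad\mathbb E\,e^{S/2-X'}\leq1 .
\]
By Markov's inequality, $X\leq4X'+5\Lambda$ except with probability
$2e^{-\Lambda}$. Take $\Lambda=2C_1\ell N+10\ell$ and sum over all codes and
all $m$. Except with probability $4\ell e^{-10\ell}\leq D^{-8}$, we have
\begin{equation}\label{eq:allcodes}
X\leq4X'+C\ell N\qquad\text{for every code and every }m .
\end{equation}
Fix an allocation with this property and the covering property.

\emph{Step 3: an accurate code.} Let the data of the lemma be given. By
scaling $z$ we may take $U=1$. Write $h_t(i)=\langle z_t,\xi_i\rangle$. For
$t\in J_k$, the time $\lambda$ of Step~1 exists and lies in $\hat J_k$. So
\begin{equation}\label{eq:last}
h_t(i)=\langle z_t-z_\lambda,\xi_i\rangle,
\end{equation}
and $|h_t(i)|\leq\sqrt{2\ell}$ by~\eqref{eq:chain}.

Fix a power of two $\gamma\in[1/D,2\ell]$, and put $\varepsilon=\gamma/(4\ell)$.
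Choose $\omega_k$ as in~\eqref{eq:shift} for $J=\hat J_k$. Then
$\|\Delta_B\|\leq1$ for each of the intervals $B$ in the code, and
$\sum_B\|\Delta_B\|^2\leq K$. For a large absolute constant $C_2$, set
\[
n=\lceil C_2\ell/\varepsilon^2\rceil,\qquad
n_B=\begin{cases}
\lceil C_2\ell\,\|\Delta_B\|^2/\varepsilon^2\rceil
&\text{if }\|\Delta_B\|>\varepsilon,\\
0&\text{otherwise.}
\end{cases}
\]
Let $Z_1,\dots,Z_n$ be independent standard Gaussian vectors. Products of two
centered Gaussian variables are subexponential, so Bernstein's inequality
(see~\cite[Section~2.8]{Vershynin}) gives, whenever $n_B\geq1$,
\[
\mathbb P\Big(\Big|\frac1{n_B}\sum_{j=1}^{n_B}
\langle Z_j,\Delta_B\rangle\langle Z_j,\xi_i\rangle
-\langle\Delta_B,\xi_i\rangle\Big|>\varepsilon\Big)
\leq2\exp\Big(-\frac{c\,n_B\varepsilon^2}{\|\Delta_B\|^2}\Big)
\leq2e^{-cC_2\ell}.
\]
There are at most $2D^2$ pairs $(B,i)$, and $n\leq D^3$. We can therefore fix
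$Z_1,\dots,Z_n$ so that none of these events occurs and all the numbers
$\langle Z_j,\Delta_B\rangle$ and $\langle Z_j,\xi_i\rangle$ lie in $[-D,D]$.
Round these numbers to multiples of $D^{-5}$ to obtain $\beta_{B,j}$ and
$\zeta_{i,j}$. Rounding changes each product by at most
$2D^{-4}\leq\varepsilon$. Hence
\[
|A_B(i)-\langle\Delta_B,\xi_i\rangle|\leq2\varepsilon
\]
for all $B$ and $i$, including the intervals with $n_B=0$.
By~\eqref{eq:last}, this code satisfies
\begin{equation}\label{eq:accurate}
|\hat h_t(i)-h_t(i)|\leq\gamma\quad(k\in\mathcal K,\ t\in J_k,\ 1\leq i\leq d),
\qquad N\leq\frac{C\ell^3(K+d)}{\gamma^2}.
\end{equation}

\emph{Step 4: summation.} Apply~\eqref{eq:allcodes} to the code of Step~3. If
$a_{t+1}\in F_t$, then
\[
2\gamma\leq|h_t(a_{t+1})|
=|\langle z_t-z_{t+1},\xi_{a_{t+1}}\rangle|\leq\|z_{t+1}-z_t\| .
\]
The term $m=1$ of $U(\hat J_k)$ therefore gives $X'\leq K/\gamma^2$. On the
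other hand, $|h_t(a_\tau)|\geq4\gamma$ implies $a_\tau\in F_t$. Thus
\[
\sum_{k\in\mathcal K}\frac1m\,
\#\{t,\tau\in J_k:\ 0<\tau-t\leq m,\ |h_t(a_\tau)|\geq4\gamma\}
\leq X\leq\frac{C\ell^4(K+d)}{\gamma^2}.
\]
Multiply by $(8\gamma)^2$ and sum over the $O(\ell)$ values of $\gamma$. This
accounts for all terms with $|h_t(a_\tau)|\geq8/D$. The remaining terms
contribute at most $64/D$. The asserted bound follows for $\tau>t$.

For $\tau<t$, take $\lambda$ to be the first time in $[t,t+L)$ with
$a_\lambda=i$. It again lies in $\hat J_k$. Reverse the signs of the $A_B(i)$
in the definition of $\hat h_t(i)$, and use $a_{t-1}$ in place of $a_{t+1}$.
Then $F_t$ depends only on $a_t,\dots,a_D$, and the argument applies with the
letters exposed in reverse order. The total probability of failure is at most
$3D^{-8}\leq1/D$.
\end{proof}

The second lemma is deterministic and connects these inner products with the
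motion of the prediction. In the setting of Lemma~\ref{L:norm}, consider times
$t_*\leq t_0<t_1$, and write
\[
E=E_{t_0},\qquad\delta=\delta_{t_0},\qquad Q=E_{t_0}-E_{t_1}.
\]
One extra coordinate makes $G_t(i)$ linear in the path. For $t_0\leq t\leq t_1$
define
\begin{equation}\label{eq:lift}
z_t=\Big(p_t,\frac{E_t}{\sqrt E}\Big),\qquad
\xi_i=\frac{(v_i,-\alpha_i\sqrt E)}{\sqrt2\,\|v_i\|},\qquad
h_t(i)=\langle z_t,\xi_i\rangle=\frac{G_t(i)}{\sqrt2\,\|v_i\|},
\end{equation}
with $\xi_i=0$ and $h_t(i)=0$ for a zero feature. Then $\|\xi_i\|\leq1$ by
Lemma~\ref{L:norm}(i), and $h_t(a_t)=0$ for $t>t_0$.

\begin{lemma}\label{L:move}
Assume that $\delta>0$ and $Q\leq\delta E/4$. For $t_0\leq t<t'\leq t_1$,
\[
\|z_{t'}-z_t\|^2\leq\frac6{\sqrt\delta}\sum_{\tau=t+1}^{t'}
s_\tau\big(|h_t(a_\tau)|+|h_{t'}(a_\tau)|\big)+3(E_t-E_{t'}).
\]
\end{lemma}

\begin{proof}
Consider a step $\tau\in(t,t']$, and let $i=a_\tau$. If $s_\tau=0$, put
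$c_\tau=0$. Otherwise $v_i\neq0$, and $G_\tau(i)=0$ gives
\[
\|u_\tau(i)\|^2=\|v_i\|^2-\alpha_i^2E_\tau\geq\delta\|v_i\|^2 .
\]
The vector $u_\tau(i)$ is thus nonzero and parallel to the step, so
$p_{\tau-1}=p_\tau+c_\tau u_\tau(i)$ for a scalar $c_\tau$. Since
$s_\tau^2\leq Q$, we have
\begin{equation}\label{eq:c}
|c_\tau|\,\|v_i\|\leq\frac{s_\tau}{\sqrt\delta},\qquad
|c_\tau\alpha_i|\leq\frac{s_\tau}{\sqrt{\delta E}}\leq\frac12 .
\end{equation}

For $j\in\{t,t'\}$, define
\[
W_j(\tau)=\langle p_j,p_j-p_\tau\rangle
=\tfrac12\big(\|p_j-p_\tau\|^2+E_j-E_\tau\big).
\]
Then $\langle p_j,u_\tau(i)\rangle=G_j(i)+\alpha_iW_j(\tau)$, and therefore
\[
W_j(\tau-1)=(1-c_\tau\alpha_{a_\tau})W_j(\tau)-c_\tau G_j(a_\tau).
\]
The multiplier does not depend on $j$. Put $\pi_t=1$ and
$\pi_\tau=\pi_{\tau-1}(1-c_\tau\alpha_{a_\tau})$, which is positive
by~\eqref{eq:c}. We obtain
\[
\pi_\tau W_j(\tau)-\pi_{\tau-1}W_j(\tau-1)=\pi_{\tau-1}c_\tau G_j(a_\tau),
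\qquad W_j(j)=0 .
\]
Let $\rho$ maximize $\pi_\tau$ over $t\leq\tau\leq t'$. Sum the last identity
between $j$ and $\rho$, divide by $\pi_\rho$, and use~\eqref{eq:c}. For both
values of $j$ this gives
\[
|W_j(\rho)|\leq\sqrt{2/\delta}\sum_{\tau=t+1}^{t'}s_\tau|h_j(a_\tau)| .
\]
On the other hand, the triangle inequality and $E_\rho\leq E_t$ give
\[
W_t(\rho)+W_{t'}(\rho)\geq\tfrac14\|p_t-p_{t'}\|^2-\tfrac12(E_t-E_{t'}).
\]
The last coordinate of $z$ contributes $(E_t-E_{t'})^2/E\leq E_t-E_{t'}$.
Combining these three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix an allocation as in Lemma~\ref{L:sample}. Suppose that a normalized
instance has
\begin{equation}\label{eq:contra}
e_D>C_0\,\ell^{16}\Big(\frac dD+\frac{d^3}{D^2}\Big),
\end{equation}
where $C_0\geq1$ is an absolute constant to be chosen. Take $t_*=L$. Then
$1/D<E_t\leq1$ for all $t\geq L$, and $\delta_{2L}>0$ by
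Lemma~\ref{L:norm}(iii). After the first two blocks, form $13\ell$ consecutive
\emph{phases}, each consisting of the same number of blocks and as long as
possible.

We claim that every phase $(t_0,t_1]$ satisfies
\begin{equation}\label{eq:phase}
Q>\delta E/4,
\end{equation}
in the notation preceding Lemma~\ref{L:move}. Suppose that some phase does not.
Define $z$, $\xi$ and $h$ by~\eqref{eq:lift}, extending $z$ arbitrarily outside
the phase. Write $U_k=U(I_k)$ whenever $J_k$ lies in the phase.

We first bound $U_k$ from both sides. Let $t\in I_k$. Since $E_t\geq3E/4$,
Lemma~\ref{L:norm}(ii) provides a letter $i$ with $|h_t(i)|\geq E/2$. This
letter occurs at some $\tau\in I_k$, where $h_\tau(i)=0$. Thus
$\|z_t-z_\tau\|\geq E/2$, and~\eqref{eq:chain} gives $U_k\geq E^2/(8\ell)$.
Also $\|z_\tau-z_{\tau-1}\|^2\leq2s_\tau^2$, so the Cauchy--Schwarz inequality
gives $U_k\leq2\ell LQ\leq2\ell LE$. In particular, the ratio of any two of the
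$U_k$ is at most $D^3$.

Next we select many blocks of comparable size. Call $k$ \emph{good} if
$U_j\leq2U_k$ for $k-1\leq j\leq k+2$. From an index that is not good we can
move by at most two places and more than double $U_k$. After at most $3\ell$
such moves we reach a good index. Split the phase into groups of $20\ell$
blocks, discarding a remainder, and start this procedure at the middle of each
group. We find in each group a good $k$ such that $\hat J_k\cup I_{k+3}$ lies
in that group. The corresponding values $U_k$ fall into at most $4\ell$ dyadic
ranges. There are therefore a number $U$ and an admissible set $\mathcal K$ of
$K$ good indices such that
\[
K\geq\frac{cD}{d\ell^4},\qquad
\frac U{16}\leq U_k\leq\frac U8\quad(k\in\mathcal K).
\]
For these indices $U(\hat J_k)\leq8U_k\leq U$. Moreover $U\geq E^2/\ell$.

We can now compare the sampled quadratic variation with $Q=\sum_\tau s_\tau^2$.
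Fix $m$. Apply Lemma~\ref{L:move} with $t'=t+m$, sum over $t\in I_k$ and
$k\in\mathcal K$, and divide by $m$. Each step $\tau$ lies in at most $m$ of
the intervals $(t,t+m]$. By the Cauchy--Schwarz inequality and
Lemma~\ref{L:sample},
\[
\sum_{k\in\mathcal K}\frac1m\sum_{t\in I_k}\|z_{t+m}-z_t\|^2
\leq\frac{12}{\sqrt\delta}\sqrt{Q\cdot C\ell^5(K+d)U}+3Q .
\]
Summing over $m$ yields
\[
\frac{KU}{16}\leq C\sqrt{\frac{\ell^7(K+d)UQ}{\delta}}+3\ell Q .
\]
One of the two terms on the right is at least $KU/32$. In either case,
\[
Q\geq\frac{c\,\delta K^2U}{\ell^7(K+d)}
\geq\frac{c\,\delta K^2E^2}{\ell^8(K+d)} .
\]
Since $Q\leq\delta E/4$, we conclude that
\[
e_D\leq E\leq C\ell^8\Big(\frac1K+\frac d{K^2}\Big)
\leq C\ell^{16}\Big(\frac dD+\frac{d^3}{D^2}\Big).
\]
This contradicts~\eqref{eq:contra} if $C_0$ is large enough, and
so~\eqref{eq:phase} holds.

To finish, let $\Phi_t=E_*/E_t-1$, so that $\delta_t(1+\Phi_t)=\Phi_t$.
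By~\eqref{eq:phase}, each phase satisfies
\[
1+\Phi_{t_1}>(1+\Phi_{t_0})\Big(1+\frac{\delta_{t_0}}4\Big)
=1+\frac54\Phi_{t_0}.
\]
Lemma~\ref{L:norm}(iii) gives $\Phi_{2L}\geq E_*/(4L)\geq D^{-3}$. Since
$(5/4)^{13}>16$, it follows that $\Phi_D>16^{\ell}D^{-3}\geq D$. But
$\Phi_D\leq1/E_D<D$. Hence no normalized instance satisfies~\eqref{eq:contra}.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{Randomness hidden from the adversary}

Theorems~\ref{T:exact} and~\ref{T:main} should be compared with the much easier
situation in which the instance is chosen before the letters are drawn.

\begin{example}
Fix a normalized instance, and then draw the letters independently and
uniformly. Since $e_{t-1}=\langle Y-f_{t-1},Y\rangle$, some feature satisfies
$|\langle Y-f_{t-1},x_i\rangle|\geq e_{t-1}$. With probability at least $1/d$
agent $t$ sees such a feature, and then the error drops by at least
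$e_{t-1}^2$. By Jensen's inequality,
\[
\mathbb E\,e_t\leq\mathbb E\,e_{t-1}-\frac{(\mathbb E\,e_{t-1})^2}d,
\qquad\text{so}\qquad\mathbb E\,e_D\leq\frac d{D+d}.
\]
\end{example}

For $D\geq d^2$, inequality~\eqref{eq:final} shows that an allocation known to
the adversary can meet this guarantee up to a power of $\log d$.

\subsection{A single pass through the features}

Over one pass, the squared displacement of the prediction can exceed its
quadratic variation by a factor of order $d$. This is why the proof of
Theorem~\ref{T:main} must compare the two over many blocks at once.

\begin{example}
Let $Y$ have norm $1/4$ and be orthogonal to a plane $\mathbb R^2$. Put
$q=(1/4,0)$ and $\varphi=\pi/(2(d-1))$, and define
\[
x_1=2(Y+q),\qquad
x_j=\big(-\sin((j-1)\varphi),\ \cos((j-1)\varphi)\big)\quad(2\leq j\leq d).
\]
The instance is normalized, because $Y=x_1/2+x_d/4$. Along the allocation
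$1,\dots,d$ we have $p_1=q$. Each later step turns $p_t$ through the angle
$\varphi$ and multiplies its length by $\cos\varphi$. Hence $p_d\perp p_1$, and
\[
\|p_d-p_1\|^2\geq E_1,\qquad\text{whereas}\qquad
\sum_{t=2}^ds_t^2\leq\frac{\pi^2E_1}{4(d-1)} .
\]
\end{example}

\subsection{The three ranges of depth}

Combining the three theorems gives the following picture.

\begin{example}
Consider an oblivious designer with $d\geq3$ features and one parent per agent.
\begin{itemize}
\item[(i)] For $D\geq d^{33}$, the optimal worst-case error is $\Theta(d/D)$.
\item[(ii)] For $D\geq d^2$, it is $d/D$ up to a factor $O((\log d)^{16})$, and
almost every allocation is optimal up to a power of $\log D$.
\item[(iii)] For $d\leq D<d^2$, it lies between $cd/D$ and
$C(\log d)^{16}d^3/D^2$. In particular, the depth needed for a fixed small
error is at least of order $d$ and at most of order $d^{3/2}(\log d)^8$. The
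exact rate in this range remains open.
\end{itemize}
\end{example}

\end{document}
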